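# Flops, Small Instantons, and Poles of Nonperturbative Superpotentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a flop inverts the one-loop Pfaffian of a heterotic worldsheet instanton. A locus where a bundle jumps on a rigid rational curve is thereby turned into a small instanton locus where the superpotential has a pole. For $k$ five-branes of the $SO(32)$ string with $2k$ fundamentals, the Pfaffian is exactly the Affleck-Dine-Seiberg superpotential of $Sp(k)$. For $k=1$ this derives the pole that Kachru and Silverstein inferred from gauge theory. The same argument gives a destabilizing singularity for every nontrivial splitting type, in both heterotic strings. We construct eight families of anomaly-free compactifications, with stable bundles on a smooth K3 fibration, compute their leading superpotentials, and show that these are nonzero. Two families have no five-branes, and poles in their Pfaffians prevent the Beasley-Witten cancellation. The other six are destabilized by fractional worldsheet instantons.

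## 1. Introduction

String theory has a great many classical vacua with 4d N=1 supersymmetry, and it remains hard to tell which of them survive nonperturbative corrections. Kachru and Silverstein [1] identified one way for such a vacuum to be lifted. A small $SO(32)$ instanton [2] wrapped on the base of a K3 fibration carries an $SU(2)$ gauge theory [3]. With two doublets this theory generates the Affleck-Dine-Seiberg (ADS) superpotential [4], and with none it generates a gaugino condensate. They argued that the heterotic string sees these effects as a worldsheet instanton with a pole and as half a worldsheet instanton. The pole was inferred from gauge theory and holomorphy. Their F-theory examples are singular, and the charged spectrum had to be deduced indirectly.

Worldsheet instantons are now much better understood. Witten expressed the contribution of an isolated curve as a Pfaffian [5], and Beasley and Witten showed that the Pfaffians in one homology class often cancel [6,7]. Many Pfaffians have been computed [8,9], and nonzero sums have been found by using torsion, extra Kähler classes, or linear independence [10]. In these computations the Pfaffian is a polynomial in the bundle moduli, reconstructed from its zeros. To our knowledge, the pole of [1] has not been obtained from a Pfaffian, nor exhibited for an explicit stable bundle on a smooth compact threefold.

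In this paper we show that

(a) a flop replaces the Pfaffian by its reciprocal;

(b) near $k$ small instantons with $2k$ fundamentals, the Pfaffian equals the ADS superpotential of $Sp(k)$;

(c) every nontrivial splitting type $\lambda$, for $SO(32)$ or $E_8\times E_8$, gives a destabilizing singularity with $\lambda^2/2$ five-branes;

(d) both mechanisms of [1], and their versions of higher rank, occur for stable, anomaly-free bundles on a smooth compact threefold.

Some of the ingredients are known. We carry bundles across the flop with the functor of Bondal and Orlov, whose action on the flopped curve is standard [11]. Sharpe observed that the resulting sheaf can be singular along the new curve [12], and its Chern character was studied in [13]. ADS superpotentials, including the symplectic ones, have been derived from D-instantons in local models [14], so the answer in (b) is the expected one. What we add is the identity (a), the derivation of (b) from the Pfaffian of a smooth bundle, and the results (c) and (d).

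Our physical inputs are Witten's formula, the ADHM description of dissolved five-branes, and, when five-branes remain, standard scale matching in $Sp(n)$ gauge theory.

## 2. Pfaffians, Flops, and Five-Branes

Let $X$ be a Calabi-Yau threefold, and let $C\subset X$ be a rational curve with normal bundle $N_C=\mathcal O_C(-1)^2$. Near $C$ we use homogeneous coordinates $x_0,x_1$ of charge $1$ and $u_0,u_1$ of charge $-1$, with $x\neq0$ and $C=\{u=0\}$. Requiring $u\neq 0$ instead gives the flop $X'$, which contains the curve $C'=\{x=0\}$. The line bundle $\mathcal O(a)$ of charge $a$ has degree $a$ on $C$ and degree $-a$ on $C'$.

For a gauge bundle $V$, an instanton on $C$ contributes [5]

$$W_C=c_C\,e^{-T}\,{\rm Pf}_C(V),\qquad {\rm Pf}_C(V)={\rm Pf}\,\bar\partial_{V\otimes\mathcal O_C(-1)} .\tag{2.1}$$

Here $T$ is the complexified area of $C$, and $c_C$ is nowhere zero. The Pfaffian vanishes precisely when $V|_C$ is nontrivial. Since (2.1) does not involve the dilaton, the dilaton F-term is proportional to $W$. Hence $W\ne0$ excludes a supersymmetric vacuum, in supergravity as well.

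To reach small instantons we must let $V$ degenerate. By a *family* we mean a bounded complex $\mathcal V$ of algebraic vector bundles on $X\times S$, where $S$ is a smooth connected parameter space. The fermion zero modes are computed by

$$K_C(\mathcal V)=R\Gamma\big(C,\ \mathcal V|_C\otimes\mathcal O_C(-1)\big),\tag{2.2}$$

which is locally on $S$ a finite complex of trivial bundles.

If $K_C$ is generically exact, it has a determinant [15]. This is a meromorphic function on $S$, defined up to a nowhere vanishing factor. It is the ordinary determinant for a complex in degrees $0,1$, it is multiplicative in exact sequences, and it is inverted by a shift of degree. For a family of bundles it is $\det\bar\partial$, so in general we set ${\rm Pf}_C^2=\det K_C$. When $V=V_1\oplus V_1^*$, this gives ${\rm Pf}_C=\det K_C(V_1)$.

Two observations show that a pole of ${\rm Pf}_C$ is meaningful. First, the $B$-field trivialization of the Pfaffian line in [5] uses only the virtual bundle defined by $\mathcal V$. This exists over all of $S$, so $c_C$ stays finite and nonzero at the degeneration.

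Second, the pole does not depend on how the limit is completed along $C$. Suppose two families agree away from $C\times D$, where $D\subset S$ is a divisor. On a curve in $S$ transverse to $D$, they are connected by maps whose cones $\mathcal Q$ are supported on $C$. Each cone changes the order of $\det K_C$ by $\pm\chi(\mathcal Q\otimes^L\mathcal O_C(-1))$. This vanishes by Riemann-Roch, because both factors are supported on curves in a threefold.

### 2.1. The Pfaffian Across a Flop

Let $\pi:Y\to X$ and $\pi':Y\to X'$ be the blow-ups of $C$ and $C'$. The exceptional divisor is $E=C\times C'$, with $\mathcal O_E(E)=\mathcal O_E(-1,-1)$. A family $\mathcal V'$ on $X'$ gives a family on $X$,

$$\Phi\mathcal V'=R\pi_*L\pi'^*\mathcal V' ,\tag{2.3}$$

which agrees with $\mathcal V'$ away from the curves.

If a bundle $V'$ is trivial on $C'$, it is trivial near $C'$, since $H^1(C',{\rm Sym}^rN_{C'}^*)=0$ for all $r$. In that case $\Phi V'$ is a smooth bundle, trivial on $C$. It is obtained by regluing the trivial patch.

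Our basic result is that, for any family whose general member is trivial on $C'$,

$$\boxed{\ {\rm Pf}_C(\Phi\mathcal V')=\frac1{{\rm Pf}_{C'}(\mathcal V')}\ }\tag{2.4}$$

To prove this, apply the projection formula twice:

$$K_C(\Phi\mathcal V')=R\Gamma\big(X',\ \mathcal V'\otimes R\pi'_*L\pi^*\mathcal O_C(-1)\big).\tag{2.5}$$

Resolve $\mathcal O_C$ by the Koszul complex of $(u_0,u_1)$. On $Y$ these two sections have a common simple zero along $E$. The pulled-back complex therefore has cohomology $\mathcal O_E$ in degree $0$, and

$$\pi^*\det N_C^*\otimes\mathcal O_E(E)=\mathcal O_E(1,-1)$$

in degree $-1$. Twisting by $\mathcal O_C(-1)$ turns these into $\mathcal O_E(-1,0)$ and $\mathcal O_E(0,-1)$.

The fibers of $E\to C'$ are copies of $C$. So the first sheaf has no direct images, and the second pushes forward to $\mathcal O_{C'}(-1)$, still in degree $-1$. Substituting in (2.5) gives

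$$K_C(\Phi\mathcal V')=K_{C'}(\mathcal V')[1].\tag{2.6}$$

The shift inverts the determinant, which proves (2.4). The argument is local near $C$, so it also applies when several disjoint curves are flopped together.

Because $\Phi$ is an equivalence [11], every family on $X$ arises in this way. Thus *every* pole of a Pfaffian is a zero of the same order on the other side of the flop.

Such a pole also survives the sum over curves. Suppose the other curves in the class of $C$ have normal bundle $\mathcal O(-1)^2$, and that $\mathcal V$ remains a bundle along them. Their Pfaffians are then holomorphic, and they cannot cancel the pole.

### 2.2. The Affleck-Dine-Seiberg Pole

Place $k$ five-branes on $C$, in a background which near $C$ is

$$V_0=\bigoplus_{a=1}^{16}\mathcal O(m_a)\oplus\mathcal O(-m_a),\qquad m_a\ge0,\qquad \sum_a m_a=2N_f .\tag{2.7}$$

The gauge group is $Sp(k)$, with fundamental representation $U=\mathbb C^{2k}$. The antisymmetric hypermultiplet has no zero modes, since $H^0(N_C)=0$. As in [3], the massless quarks form a map

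$$q:U\to R,\qquad R=H^0(C,V_0\otimes\mathcal O_C(-1))=\mathbb C^{2N_f}.$$

The meson $M\in\Lambda^2R$ is the image under $q$ of the symplectic form.

A string in this background couples to the ADHM complex [16], which when fibered over $C$ reads

$$U\otimes\mathcal O(1)\ \xrightarrow{\ (u_0,\,u_1,\,q)\ }\ (U\otimes\mathcal O^2)\oplus V_0\ \xrightarrow{\ (-u_1,\,u_0,\,q^t)\ }\ U\otimes\mathcal O(-1).\tag{2.8}$$

The composition is $q^tq$. It vanishes because $q$ takes values in the positive summands of $V_0$, which are isotropic. At $q=0$, the complex consists of $V_0$ and the Koszul resolution of the five-branes.

Now restrict to $C$, where $u=0$. The complex splits into a piece containing the positive summands of $V_0$, a piece containing the negative ones, and trivial bundles. The trivial bundles do not contribute to (2.2), and we find

$$K_C=\big[\,U\xrightarrow{\ q\ }R\xrightarrow{\ 0\ }R^*\xrightarrow{\ q^t\ }U^*\,\big]\qquad\text{in degrees }-1,0,1,2.\tag{2.9}$$

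This is generically exact only when $N_f=k$. In that case both nonzero maps start in odd degree, so $\det K_C=(\det q)^{-2}$. Since $\det q={\rm Pf}\,M$,

$$W_C=c_C\,\frac{e^{-T}}{{\rm Pf}\,M}.\tag{2.10}$$

This is the ADS superpotential of $Sp(k)$ with $2k$ fundamentals [17], with $\Lambda^{2k+3}=c_Ce^{-T}$. For $k=1$ it is the pole of [1].

The complex (2.8) defines a smooth bundle when $q$ is injective at each point of $C$. For $N_f=k$, this happens exactly when all $m_a\le1$ and ${\rm Pf}\,M\neq0$. In that case (2.10) is the worldsheet instanton of a nonsingular sigma model.

It is useful to read (2.8) on $X'$ as well, still with $m_a\le 1$. There $u\ne0$, so the Koszul part is exact. It represents the generator of $H^1(C',\mathcal O_{C'}(-2))$. Up to trivial summands, what remains is an extension

$$0\to R\otimes\mathcal O(1)\to V'\to R^*\otimes\mathcal O(-1)\to0\tag{2.11}$$

with class $qq^t=M$. Thus ${\rm Pf}_{C'}={\rm Pf}\,M$, in agreement with (2.4). The mass matrix of the worldsheet fermions on $C'$ is the meson of the five-branes on $C$.

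This local model is universal. If the degrees of $V'|_{C'}$ lie in $\{0,\pm1\}$, then

$$H^1(C',{\rm End}\,V'\otimes{\rm Sym}^rN_{C'}^*)=0\qquad (r\geq1).$$

So $V'$ is determined near $C'$ by its restriction to $C'$, and (2.11) is the versal deformation of that restriction. Whenever a bundle on $X'$ jumps to such a splitting, its flop on $X$ develops the ADS singularity (2.10).

### 2.3. Fractional Instantons

Suppose $n$ five-branes remain on $C$, and that $V|_C$ is trivial. The low energy theory is pure $Sp(n)$ Yang-Mills. The Kaluza-Klein tower of fundamentals has mass matrix $\bar\partial_{V\otimes\mathcal O_C(-1)}$. Integrating it out multiplies the one-instanton factor by the Pfaffian of this matrix, which is the usual relation between threshold corrections and D-instanton determinants [18]. Hence $\Lambda^{3(n+1)}=c_Ce^{-T}{\rm Pf}_C(V)$, and gaugino condensation gives

$$W_C=(n+1)\big(c_C\,e^{-T}\,{\rm Pf}_C(V)\big)^{1/(n+1)} .\tag{2.12}$$

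For $n=1$ this is the half instanton of [1].

Now take $k=n+N_f$ five-branes, with all $m_a\le1$, and dissolve $N_f$ of them. Inserting ${\rm Pf}_C=1/{\rm Pf}\,M$ from §2.2 gives

$$W_C=(k+1-N_f)\left(\frac{c_C\,e^{-T}}{{\rm Pf}\,M}\right)^{1/(k+1-N_f)} .\tag{2.13}$$

This is the known $Sp(k)$ superpotential for every $N_f\le k$ [17].

There is a further check. For a divisor $D$, a flop changes $c_2(TX)\cdot D$ by $2D\cdot C$ and reverses the sign of $D\cdot C$ (see [19]). Anomaly cancellation then sends $n$ to $-n-2$, while $T$ goes to $-T$. Because of (2.4), the expression (2.12) is formally invariant, up to constant factors.

The negative five-brane number shows that the configuration on $X'$ is not itself a string vacuum. We use $X'$ only to construct bundles on $X$.

### 2.4. Other Splittings and $E_8\times E_8$ Strings

Equation (2.4) is not limited to the complexes (2.8). Take any nonzero splitting type $\lambda=(m_a)$ on $C'$, with $\sum m_a$ even. Pull its versal deformation back to the total space of $N_{C'}$. The general member is trivial on $C'$. So the Pfaffian is a holomorphic function $P_\lambda$, not identically zero, which vanishes at the origin. After the flop,

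$$W_C=c_C\,e^{-T}/P_\lambda .\tag{2.14}$$

To identify the singularity at the origin, let $L$ be a line bundle of degree $a$ on $C'$. Use the same letter for the corresponding line bundle on $X$. Then $\pi'^*L=\pi^*L(-aE)$, so

$$\Phi L=L\otimes R\pi_*\mathcal O(-aE).$$

For $a\ge0$ the last factor is the ideal sheaf $I_C^a$, which has colength $a(a+1)/2$ along $C$. For $a<0$ it is $\mathcal O$ in degree zero, together with a sheaf on $C$ in degree one. That sheaf has generic length $\sum_{i=1}^{|a|}(i-1)=a(a+1)/2$. In both cases, modulo sheaves supported on points,

$$[\Phi L]=[L]-\tfrac12a(a+1)\,[\mathcal O_C].\tag{2.15}$$

Summing over $a=\pm m_a$ gives $\sum m_a^2$ copies of $\mathcal O_C$. One five-brane accounts for two copies, as in (2.8). The singularity therefore consists of

$$k=\tfrac12\sum_am_a^2=\lambda^2/2\tag{2.16}$$

small instantons.

For example, an $SU(2)$ bundle with splitting $\mathcal O(2)\oplus\mathcal O(-2)$ gives $k=4$. Its deformations are classes $(\mu_0,\mu_1,\mu_2)\in H^1(\mathcal O_{C'}(-4))$, and

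$$W_C\propto \frac{e^{-T}}{\mu_0\mu_2-\mu_1^2}.$$

Here $N_f=2\neq k$, so this branch lies outside the gauge theory description of §2.2.

For $E_8$, the Pfaffian is replaced by the partition function $\theta_C$ of the level one current algebra [5]. The determinant line of the adjoint representation is the 60th power of the level one line bundle [20], and on $\mathbb P^1$ each power has a single section. Thus $\theta_C^{60}=\det K_C({\rm ad}\,V)$. Applying (2.6) to the adjoint bundle gives $\theta_C\,\theta_{C'}=1$.

So (2.14) holds for each nonzero vector $\lambda$ of the $E_8$ lattice. Summing (2.15) over the roots, with $\sum_\alpha\langle\alpha,\lambda\rangle^2=60\lambda^2$, and dividing by 60 again gives $k=\lambda^2/2$.

It was suggested in [1], using T-duality, that small $E_8$ instantons on a sphere can destabilize the vacuum. Equation (2.14) establishes this directly, on an infinite set of Higgs branches.

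## 3. Smooth Examples

We now realize these effects on a compact threefold. Let $P$ be the toric fourfold with charges

| | $x_0$ | $x_1$ | $u_0$ | $u_1$ | $w_0$ | $w_1$ |
|---|---|---|---|---|---|---|
| $F$ | $1$ | $1$ | $-1$ | $-1$ | $0$ | $0$ |
| $H$ | $0$ | $0$ | $1$ | $1$ | $1$ | $1$ |

in the phase $x\neq0$, $(u,w)\ne0$. The six monomials $x_au_b$ and $w_a$ map $P$ onto a quadric cone in $\mathbb P^5$.

Let $X\subset P$ be the zero set of a general quartic $Q(x_au_b,w)$. It is a smooth Calabi-Yau threefold, fibered over $\mathbb P^1_x$ by quartic K3 surfaces of class $F$. It is also the intersection of two ample divisors in the product of $\mathbb P^1$ and a quartic fourfold. By the Lefschetz theorem, $F$ and $H$ generate its Picard group. The intersection numbers are given by

$$F^2=0,\qquad FH^2=4,\qquad H^3=8 .$$

The locus $Z=\{u=0\}$ in $X$ consists of four sections $C_i$ of the K3 fibration, one for each root $p_i$ of $Q(0,w)$. The roots are simple, so each $C_i$ has normal bundle $\mathcal O(-1)^2$. These are the only curves on which $H$ has degree zero. For a Kähler class $J=t_1F+t_2H$ with $t_1<t_2$, they are therefore the smallest curves in $X$.

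Flopping all four gives $X'$. It has the same description with $x$ and $u$ exchanged, and its fiber class is $F'=H-F$.

Our bundles are pullbacks of the null correlation bundle of $\mathbb P^3$. Set $L_j=H+jF$, and let $\omega=e_1\wedge e_2+e_3\wedge e_4$ be a symplectic form on $\mathbb C^4$. Call four sections $s=(s_1,\dots,s_4)$ of $L_j$ *admissible* if they have no common zero and are linearly independent on a general K3 fiber. They define an $SU(2)$ bundle $\mathcal N_j$, the cohomology of

$$L_j^{-1}\xrightarrow{\ s\ }\mathcal O^4\xrightarrow{\ \omega(s,\,\cdot\,)\ }L_j .\tag{3.1}$$

Define $\mathcal N_j'$ on $X'$ in the same way, using sections $s'$ of $L_j'=H+jF'$, and put $\widetilde{\mathcal N}_j=\Phi\mathcal N_j'$.

For integers $j,n\geq0$ with $2j+n\le4$, we take

$$V=\widetilde{\mathcal N}_j\ \oplus\ \mathcal N_{j+n+1}\ \oplus\ \mathcal N_0^{\oplus(4-2j-n)},\qquad n\text{ five-branes on each }C_i .\tag{3.2}$$

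There are at most six $SU(2)$ factors, and we embed each in its own $SO(4)\subset SO(32)$. For $n=0$ there are at most four. They then fit in $SO(16)$, so these models also exist in the $E_8\times E_8$ string.

We will show that, for general sections, (3.2) is smooth, polystable and anomaly-free. Its superpotential at large radius, with $t_1<t_2$, is to leading order

$$\boxed{\ W=(n+1)\sum_{i=1}^4\left(c_i\,e^{-T}\,\frac{\Delta_{j+n+1}(p_i)}{\Delta_j'(p_i)}\right)^{1/(n+1)}\ }\tag{3.3}$$

where $\Delta$ and $\Delta'$ are the determinants defined below. We will also show that $W\not\equiv0$ in all eight cases with $(j,n)\neq(0,0)$.

### 3.1. Pfaffians, Anomalies, and Stability

We begin with the Pfaffians. On the curve $C_i$, the sections $s$ restrict to a vector $s(x)$ of binary forms of degree $j$. By (3.1), the complex $K_{C_i}(\mathcal N_j)$ consists of a single map

$$H^1(\mathcal O_{C_i}(-j-1))\to H^0(\mathcal O_{C_i}(j-1)).$$

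The first group is spanned by classes of principal parts $1/(x_0y_1-x_1y_0)$, with $y\in\mathbb P^1$. After multiplication by $s$, such a principal part is realized by the meromorphic section $s(y)/(x_0y_1-x_1y_0)$. Applying $\omega(s,\cdot)$ gives

$$b(x,y)=\frac{\omega(s(x),s(y))}{x_0y_1-x_1y_0}.\tag{3.4}$$

This polynomial has degree $j-1$ in each of $x$ and $y$. The Pfaffian is the determinant $\Delta_j$ of its $j\times j$ matrix of coefficients, with $\Delta_0=1$.

Since $s|_{u=0}$ is linear in $w$, the determinant $\Delta_j$ is a form of degree $2j$ in $w$, to be evaluated at $p_i$. For $s=(f,g,0,0)$, the matrix is the Bézout matrix and $\Delta_j$ is the resultant of $f$ and $g$. In particular $\Delta_j\not\equiv0$.

Define $\Delta_j'$ from $s'$ in the same way. Then $\widetilde{\mathcal N}_j$ is a smooth bundle when all $\Delta'_j(p_i)\neq0$, and by (2.4) its Pfaffians are $1/\Delta_j'(p_i)$. Together with (2.1) and (2.12), this gives (3.3).

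We will need the following freedom in choosing sections. *Any $s|_{C_1}$ without zeros extends to an admissible $s$ for which $\mathcal N_j$ is trivial on $C_2,C_3,C_4$.*

To see this, add to each $s_a$ a general sum of products of two factors: a form of degree $j$ in $x$, and a linear form on $\mathbb P^5$ vanishing at the image of $C_1$. These products have three properties.

- They generate $L_j$ away from $C_1$, so the four sections have no common zero on the threefold.
- They restrict to arbitrary forms on each of $C_2,C_3,C_4$, so the other three determinants are nonzero.
- On a fiber, they span the linear forms vanishing at its point on $C_1$. Since $s$ is nonzero at that point, the four sections are independent.

Next consider the anomaly. Adjunction and the defining equations of $Z$ give

$$c_2(TX)=6H^2+2FH,\qquad [Z]=(H-F)^2=H^2-2FH .\tag{3.5}$$

From (3.1), and from (2.15) with $a=\pm j$, we obtain

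$$c_2(\mathcal N_j)=L_j^2=H^2+2jFH,\qquad c_2(\widetilde{\mathcal N}_j)=L_j'^{\,2}-j^2[Z]=(1+2j)H^2-2jFH .\tag{3.6}$$

In $c_2(V)+n[Z]$, the coefficient of $H^2$ is

$$(1+2j)+1+(4-2j-n)+n=6,$$

and the coefficient of $FH$ is

$$-2j+2(j+n+1)-2n=2 .$$

Hence $c_2(V)+n[Z]=c_2(TX)$. All of these equalities hold in the Chow group. The Abel-Jacobi invariant which measures the classical Chern-Simons superpotential [21] therefore vanishes too.

It remains to prove stability. Let $s$ be admissible, and suppose $\mathcal N_j$ is trivial on $\nu\ge3$ of the four curves. Consider a saturated line subsheaf $\mathcal O(D)\subset\mathcal N_j$, with $D=aF-eH$. It corresponds to a section $\sigma$ of $\mathcal N_j(-D)$ which vanishes in codimension at least two.

On a general fiber $\Sigma$, the $s_a$ are independent and $H^1(\mathcal O_\Sigma(-1))=0$. So (3.1) gives $H^0(\mathcal N_j|_\Sigma)=0$, which forces $e\ge1$. The zeros of $\sigma|_\Sigma$ are isolated, and their number with multiplicity is

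$$(L_j^2+D^2)\cdot F=4+4e^2 .$$

Suppose $a>0$, and let $C_i$ be a curve on which $\mathcal N_j$ is trivial. The $r$th term in the Taylor expansion of $\sigma$ along $C_i$ is a section of a sum of copies of $\mathcal O_{C_i}(r-a)$. So $\sigma$ vanishes to order at least $a$ along $C_i$, and the point $\Sigma\cap C_i$ counts at least $a^2$ times. Therefore

$$\nu a^2\le4+4e^2 .\tag{3.7}$$

For $\nu=4$ this gives $a\le e$. For $\nu=3$ it gives $a\le1$ when $e=1$, and $a^2\le 5e^2/3$ when $e\ge2$. So $a\le4e/3$ in either case. These bounds hold trivially when $a\le0$.

The slope of $\mathcal O(D)$ is

$$D\cdot J^2=4t_2\big[\,a\,t_2-2e(t_1+t_2)\,\big]<0 .$$

Hence $\mathcal N_j$ is stable throughout the Kähler cone.

Line subsheaves of $\widetilde{\mathcal N}_j$ correspond to those of $\mathcal N_j'$, since the two sheaves agree outside codimension two. They have $D=aF'-eH$, with the same bounds on $a$ and $e$. On $X$ their slope is

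$$D\cdot J^2=4t_2\big[\,a(2t_1+t_2)-2e(t_1+t_2)\,\big].\tag{3.8}$$

If $a\le e$, this is negative for all $J$. If $a\le4e/3$, it is negative for $t_1<t_2$.

For general sections, then, every summand of (3.2) is stable of slope zero throughout the Kähler cone. When an instanton shrinks onto one of the curves, the remaining gauge sheaf is still polystable for $t_1<t_2$.

### 3.2. Examples of Instanton Poles

Let $j\geq1$, and choose

$$s'|_{C_1'}=(u_0^j,\,0,\,u_1^j,\,0).$$

This has no zeros and takes values in a Lagrangian plane, so (3.4) vanishes and $\Delta_j'(p_1)=0$. Extend it as in §3.1, so that the other three $\Delta_j'(p_i)$ are nonzero, and take $s$ general.

As we approach this point through smooth bundles, the first term of (3.3) is unbounded and the other three remain finite. Hence $W\not\equiv0$, whatever the values of the $c_i$.

The simplest case is $(j,n)=(1,0)$, where

$$W=e^{-T}\sum_{i=1}^4c_i\,\frac{\Delta_2(p_i)}{M(p_i)},\qquad M(w)=\Delta_1'(w).\tag{3.9}$$

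Here $M(w)$ is a binary quadratic form. At $M(p_1)=0$, the bundle $\mathcal N_1'$ jumps to $\mathcal O(1)\oplus\mathcal O(-1)$ on $C_1'$. By §2.2, one small instanton appears on $C_1$. It carries an $SU(2)$ gauge group with exactly two doublets, and $M(p_1)$ is their meson. This is the first mechanism of [1], on a section of a smooth K3 fibration, with both the spectrum and the pole computed.

The case $(j,n)=(2,0)$ is a second example without five-branes, with structure group $SU(2)\times SU(2)$.

We can also see how these models escape the residue theorem. The curves $C_w=\{u=0\}\times\{w\}$ form a $\mathbb P^1$ family in $P$, and both (3.1) and the flop make sense on $P$. Suppose we fix the $c_i$ as Beasley and Witten do for bundles defined on the ambient space [7]. The contribution of $C_i$ is then the residue at $p_i$ of

$$\eta=\frac{\Delta_{j+1}(w)\,(w_0dw_1-w_1dw_0)}{Q(0,w)\,\Delta_j'(w)} .$$

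This is a meromorphic one-form on $\mathbb P^1$, so up to an overall factor

$$W=e^{-T}\sum_i{\rm Res}_{p_i}\eta=-e^{-T}\sum_{\Delta_j'(r)=0}{\rm Res}_r\,\eta .\tag{3.10}$$

For $j=0$ the last sum is empty, and we recover the cancellation of [7]. For $j>0$ the superpotential is a sum over small instantons which lie in the ambient space and miss $X$. The proof above that $W\not\equiv0$ does not use this normalization.

### 3.3. Examples of Fractional Instantons

For $n\ge1$ the nonperturbative gauge group is $Sp(n)^4$, with no massless charged matter at general moduli. The superpotential (3.3) is a $1/(n+1)$ worldsheet instanton effect.

When $j=1$, so that $n=1$ or $2$, the argument of §3.2 applies on every branch of (3.3). At $M(p_1)=0$ the first factor of the gauge group is enhanced to $Sp(n+1)$, with two fundamentals. There $W\sim M(p_1)^{-1/(n+1)}$, as in (2.13).

When $j=0$, with $n=1,\dots,4$, there is no pole, but the four condensates still cannot cancel. Regard $\Delta_{n+1}(p_1)$ as a polynomial in $s|_{C_1}$. It restricts to the resultant, which has simple zeros, so it vanishes to first order along some hypersurface.

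A general point of that hypersurface has no common zero on $C_1$, since common zeros occur only in codimension three. By §3.1, it extends to an admissible $s$ whose other three determinants are nonzero. Going once around the hypersurface multiplies the first term of (3.3) by $e^{2\pi i/(n+1)}$ and leaves the others unchanged. So no branch of $W$ vanishes identically.

For $n=1$ this realizes the second mechanism of [1]. The larger values of $n$ give one third, one quarter and one fifth of a worldsheet instanton.

## 4. Conclusions

The zeros of a worldsheet instanton Pfaffian and its small instanton poles are the same loci, seen from the two sides of a flop. This derives the ADS superpotential of wrapped five-branes from the worldsheet, for every $Sp(k)$. It extends the mechanism to all splitting types and to $E_8\times E_8$, and it produces smooth compactifications in which the superpotential can be computed and shown not to cancel.

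Our compact results concern the leading term at large radius. They lift the general vacuum in each of the eight families, but they do not exclude supersymmetric vacua on the proper subvariety where (3.3) vanishes. For $E_8\times E_8$ we have worked on the Higgs branch. It would be interesting to obtain (2.14) from the strongly coupled theory at its origin.
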